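\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Ambient Lipschitz equivalence]{Ambient Lipschitz equivalence of self-similar sets and the codimension two threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Lau used augmented trees to show that certain totally disconnected self-similar sets in $\R^d$ are Lipschitz equivalent to dust-like sets, and that the class depends only on the number of maps and the ratio. We study when the equivalence is realized by a bi-Lipschitz homeomorphism of $\R^d$. For $d\ge3$ we prove that this is always so if the dimension of the set is at most $d-2$. The bound is sharp: above it, each of these Lipschitz classes splits into infinitely many ambient classes. More generally, we characterize the uniformly disconnected compact sets all of whose bi-Lipschitz embeddings in $\R^d$ extend to $\R^d$.
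\end{abstract}

\maketitle

\section{\bf Introduction}

For compact sets $X,Y\subset\R^d$, write $X\simeq Y$ if they are {\it Lipschitz equivalent}, that is, if some bijection $f:X\to Y$ and some $L\ge1$ satisfy
$$
L^{-1}|x-y|\le |f(x)-f(y)|\le L|x-y|\qquad \forall\ x,y\in X.
$$
We call them {\it ambiently equivalent}, and write $X\approx Y$, if a bi-Lipschitz homeomorphism of $\R^d$ carries $X$ onto $Y$. A map is said to {\it extend} if it is the restriction of such a homeomorphism. The second relation takes account of the position of a set in space as well as its metric.

The study of $\simeq$ for {\it dust-like} self-similar sets, those whose first level copies are disjoint, goes back to Cooper and Pignataro and to Falconer and Marsh \cite{FaMa92}. Rao, Ruan and Xi \cite{RaRuXi06}, answering a question of David and Semmes \cite{DaSe97}, found that touching copies need not change the class. Luo and Lau \cite{LuLa13} proved a general theorem of this kind. Let $K$ be generated by $m$ similitudes of ratio $r$. If its augmented tree is simple, its incidence matrix is primitive and their condition (H) holds, then $K$ is Lipschitz equivalent to a dust-like set, and any two such sets with the same $m$ and $r$ are Lipschitz equivalent. Primitivity was removed in \cite{DeLaLu15}; see also \cite{Lu19}. These hypotheses imply that $K$ is totally disconnected and satisfies the open set condition (OSC) \cite[Section 3]{LuLa13}. Xi and Xiong \cite[Theorem 1.5]{XiXi13} showed that this is all one needs:

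\medskip
\noindent (XX) {\it Two totally disconnected self-similar sets, each generated by $m$ similitudes of ratio $r$ satisfying the OSC, are Lipschitz equivalent.}
\medskip

In all these results the map is defined on $K$ only. We strengthen the conclusion from $\simeq$ to $\approx$, and find the exact range of dimensions in which this can be done. A {\it standard dust} is the attractor of homotheties of a common ratio that send $[0,1]^d$ to disjoint cubes in $(0,1)^d$. A totally disconnected compact set is {\it tame} if a homeomorphism of $\R^d$ carries it into a line, and {\it wild} otherwise.

\begin{theorem}\label{th1}
Let $K\subset\R^d$ be a totally disconnected self-similar set, generated by $m\ge2$ similitudes of ratio $r$ satisfying the OSC. Let $s=\log m/\log(1/r)$.

(i) Suppose $d=2$ or $s\le d-2$. Then every bi-Lipschitz embedding $K\to\R^d$ extends. Consequently $K$ is ambiently equivalent to a standard dust, and $K\approx K'$ for every $K'\subset\R^d$ of the same kind with the same $m$ and $r$.

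(ii) Suppose $d\ge3$ and $s>d-2$. Then for every large $p$ there is a wild dust-like set $K_p\subset\R^d$ generated by $m^p$ similitudes of ratio $r^p$. All the $K_p$ are Lipschitz equivalent to $K$, none is carried to a standard dust by a homeomorphism of $\R^d$, and they lie in infinitely many classes of $\approx$.
\end{theorem}

Dust-like sets satisfy all the hypotheses of \cite{LuLa13}, so those hypotheses do not allow a wider range in (i). Above the threshold, the only obstruction to being ambiently standard is topological, except possibly in $\R^4$.

\begin{theorem}\label{th2}
Let $d\ge2$, $d\ne4$. Every bi-Lipschitz bijection between two tame, totally disconnected self-similar sets in $\R^d$ with the OSC (and arbitrary ratios) extends. In particular, a set $K$ as in Theorem \ref{th1} is ambiently equivalent to a standard dust if and only if it is tame.
\end{theorem}

The threshold does not depend on self-similarity. For a uniformly disconnected set $X$, let $\dim_*X$ be the supremum of the lower dimensions of the subsets of its tangents (Definition \ref{de2.1}). This number lies between the lower and the Assouad dimension of $X$, so it equals $s$ for the sets above.

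\begin{theorem}\label{th3}
Let $d\ge3$ and let $X\subset\R^d$ be compact and uniformly disconnected. Then every bi-Lipschitz embedding $X\to\R^d$ extends if and only if $\dim_*X\le d-2$.
\end{theorem}

The new content of these theorems is in $d\ge3$. The planar extension property is due to Vellis \cite{Ve16}, after work of MacManus \cite{Mac99}. Quasiconformal taming in one extra dimension is in \cite{Ve21}, and maps glued from boundedly many models on nested domains appear there and in \cite{FlVe21}. The role of $d-2$ in topological tameness is classical \cite{Va79}. However, Rushing \cite{Ru92} found wild Cantor sets of every Hausdorff dimension in $[d-2,d]$, so the endpoint in Theorem \ref{th1}(i) cannot come from dimension alone. The wild sets in (ii) follow the topological scheme of Antoine and Blankinship \cite{Bl51}, who also used permutation representations to detect wildness. Self-similar necklaces are well known in $\R^3$ (see \cite{FlWu15}), and there is a quasi-self-similar one in $\R^4$ \cite{PaWu}. We know of no earlier self-similar wild Cantor set for $d\ge4$; compare the problems in \cite{GaRe07}.

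The proofs have two main steps. First, we show that a uniformly disconnected set which cannot be enclosed in small disjoint polyhedral balls has a subset of lower dimension strictly above $d-2$. This combines engulfing and the Besicovitch--Federer projection theorem with the choice of a minimal obstruction. Second, we make Blankinship's construction exactly self-similar by placing a periodic link along flat tori given by the Nash--Kuiper theorem.

Section 2 collects the metric and topological tools. In Section 3 we prove an extension criterion, state the results of the two steps, and deduce the theorems above. The two steps are carried out in Section 4. Section 5 has examples, and Section 6 lists what remains open.

\bigskip

\section{\bf Preliminaries}

Throughout, $d\ge2$ and $B(x,R)$ is a closed ball. Let $X\subset\R^d$ be compact and $t>0$. Two points lie in the same {\it $t$-piece} of $X$ if they are joined by a finite chain in $X$ with steps at most $t$. The $t$-pieces are compact, finite in number, and more than $t$ apart. They play the part of the horizontal components in \cite{LuLa13}. We call $X$ {\it $\kappa$-disconnected} $(\kappa\ge1)$ if every $t$-piece has diameter at most $\kappa t$, for all $t$. It is {\it uniformly disconnected} if this holds for some $\kappa$. Being $\kappa$-disconnected passes to compact subsets, similar copies and Hausdorff limits. Uniform disconnectedness passes to bi-Lipschitz images.

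Let $N(A,\rho)$ be the largest number of points of $A$ with mutual distances greater than $\rho$. The {\it lower dimension} $\dim_LY$ is the supremum of the $\alpha$ for which there is $c>0$ with
\begin{equation}\label{eq2.1}
N(Y\cap B(y,R),\rho)\ge c(R/\rho)^\alpha\qquad\forall\ y\in Y,\ 0<\rho<R\le1.
\end{equation}
The {\it Assouad dimension} $\dim_AY$ is the infimum of the $\alpha$ for which the reverse inequality holds with some $c$ (see \cite{Fr21}).

\begin{Def}\label{de2.1}
A tangent piece of a uniformly disconnected compact set $X$ is a Hausdorff limit of sets $(P_n-x_n)/t_n$, where $t_n\to0$, $x_n\in\R^d$ and $P_n$ is a $t_n$-piece of $X$. We let $\dim_*X$ be the supremum of $\dim_LY$ over all nonempty compact subsets $Y$ of tangent pieces of $X$.
\end{Def}

\begin{Lem}\label{le2.2}
The number $\dim_*X$ is a bi-Lipschitz invariant, and
$$\dim_LX\le\dim_*X\le\dim_AX<d.$$
\end{Lem}

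\begin{proof}
An $L$-bi-Lipschitz map $f$ sends a $t_n$-piece of $X$ into an $Lt_n$-piece of $f(X)$. The rescaled graphs converge along a subsequence. Hence each tangent piece of $X$ has a bi-Lipschitz embedding in a tangent piece of $f(X)$, and conversely. This gives the invariance.

A $t$-piece contains $X\cap B(x,t)$ for each of its points $x$. Hence \eqref{eq2.1} and its reverse pass from $X$ to the tangent pieces, with other constants. This gives the first two inequalities. Finally, if each point of a ball of radius $R$ is within $\eta R$ of $X$, then $X$ has a $3\eta R$-piece of diameter at least $(1-2\eta)R$. This is impossible for small $\eta$. So $X$ is porous, and porous sets have Assouad dimension less than $d$ \cite{Luu98}.
\end{proof}

The next lemma is essentially known (cf.\ \cite{XiXi13}, \cite{Lu19}).

\begin{Lem}\label{le2.3}
Let $K$ be a totally disconnected self-similar set with the OSC and similarity dimension $s$. Then $K$ is uniformly disconnected, $\dim_*K=s<d$, and every tangent piece of $K$ lies in a finite union of similar copies of $K$.
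\end{Lem}

\begin{proof}
By the OSC, a subset of $K$ of diameter at most $t\le\diam K$ is covered by a bounded number of cylinders of diameter comparable to $t$. So any Hausdorff limit of such subsets, translated and divided by $t$, lies in a finite union of similar copies of $K$. Such a union is totally disconnected, by the sum theorem of dimension theory \cite{HuWa41}. If there were $t_n$-pieces $P_n$ with $\diam P_n/t_n\to\infty$, then after normalizing their diameters we would get a nondegenerate continuum in such a union. Hence $K$ is uniformly disconnected, and the last assertion follows as well. Since $K$ is Ahlfors $s$-regular, $\dim_LK=\dim_AK=s$, and Lemma \ref{le2.2} applies.
\end{proof}

We write PL for piecewise linear. A {\it PL ball} is the image of an orientation preserving PL embedding $\beta:[0,1]^d\to\R^d$, which we call its parametrization. We use three classical facts.

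\medskip
\noindent (P1) {\it Disc theorem} \cite[Chapter 3]{RoSa72}. Let $\Omega$ be $\R^d$ or a PL ball. Let $\beta_1,\dots,\beta_n$ parametrize disjoint PL balls in $\Int\Omega$, and let $\beta_1',\dots,\beta_n'$ do the same. Then there is a compactly supported PL homeomorphism $h$ of $\Omega$, fixing $\partial\Omega$ pointwise, with $h\beta_i=\beta_i'$ for all $i$. (The theorem for one ball in a connected manifold is applied $n$ times; this is where $d\ge2$ is used.)

\medskip
\noindent (P2) {\it Regular neighborhoods} \cite[Chapter 3]{RoSa72}. Any two regular neighborhoods of a compact polyhedron in an open set $\Omega\subset\R^d$ are related by a PL homeomorphism of $\Omega$.

\medskip
\noindent (P3) {\it Engulfing} \cite{St62}. Let $U\subset\Omega\subset\R^d$ be open. Let $Z$ be a closed subpolyhedron of $\Omega$ of dimension at most $p\le d-3$, with $Z\setminus U$ compact. If the pair $(\Omega,U)$ is $p$-connected, then $Z\subset h(U)$ for some compactly supported PL homeomorphism $h$ of $\Omega$.
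\medskip

By (P1), a compact subset of the interior of a PL ball $B$ can be moved into any nonempty open subset of $\Int B$ by a PL homeomorphism supported in $B$. We refer to this as {\it shrinking}.

\begin{Def}
A compact set $Y\subset\R^d$ is PL tame if for every $\epsilon>0$ it is covered by the interiors of finitely many disjoint PL balls of diameter less than $\epsilon$. It is linked if there are an open set $V$ and a loop in $V\setminus Y$ which is contractible in $V$ but not in $V\setminus Y$.
\end{Def}

The following lemmas are forms of classical facts on Cantor sets \cite{Bi61}, \cite{Os66}. We give proofs since we need them in all dimensions.

\begin{Lem}\label{le2.5}
For a compact set $Y\subset\R^d$ consider the statements:

(a) $Y$ is PL tame;

(b) for every closed nowhere dense $F\subset\R^d$ and every $\epsilon>0$, some PL homeomorphism $g$ of $\R^d$ moves points by less than $\epsilon$ and satisfies $g(Y)\cap F=\emptyset$;

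(c) $Y$ is totally disconnected, and whenever a nonempty relatively clopen set $Y_1\subset Y$ lies in an open cube $V$, it lies in the interior of a PL ball contained in $V\setminus(Y\setminus Y_1)$.

\noindent Then (c) $\Rightarrow$ (b) $\Leftrightarrow$ (a). Finite unions of PL tame sets are PL tame.
\end{Lem}

\begin{proof}
For (a) $\Rightarrow$ (b), shrink $Y$ off $F$ inside each ball of a cover. For (b) $\Rightarrow$ (a), let $F$ be the union of the faces of a fine cubical grid. Then $g(Y)$ is covered by the interiors of slightly smaller disjoint cubes, and we take their preimages under $g$.

Assume (c). Let $V_z$, $z\in\Z^d$, be the open cube with center $\eta z$ and side $2\eta$. Partition $Y$ into finitely many nonempty clopen sets $Y_z\subset V_z$, and let $B_z\subset V_z$ be the balls given by (c). The open set $\Int B_z\setminus\bigcup_{z'\ne z}B_{z'}$ contains $Y_z$, so it remains nonempty when $F$ is removed. Shrink $Y_z$ into what remains by a map $g_z$ supported in $B_z$. The other maps $g_{z'}$ fix both $Y_z$ and $g_z(Y_z)$. Hence the composition of all the $g_z$, in any order, moves $Y$ off $F$. Order them by the class of $z$ modulo $2$. The cubes in one class are disjoint, so no point moves more than $2^{d+1}\eta\sqrt d$. This proves (b).

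Let $Y,Y'$ satisfy (b). Choose a small $g$ with $g(Y)\cap F=\emptyset$. Then choose $g'$ moving $Y'$ off $g^{-1}(F)$, so small that $g'(Y)$ still misses $g^{-1}(F)$. The map $gg'$ verifies (b) for $Y\cup Y'$.
\end{proof}

\begin{Lem}\label{le2.6}
Let $d\ge3$. Suppose that for every $\epsilon>0$ the compact set $Y$ is covered by the interiors of finitely many disjoint closed topological $d$-cells of diameter at most $\epsilon$. Then $Y$ is not linked. In particular, a tame or PL tame set has no linked subset.
\end{Lem}

\begin{proof}
Let $u:D^2\to V$ be a map of the closed unit disc with $u(\partial D^2)\cap Y=\emptyset$. For small $\epsilon$, every cell $B$ that meets both $Y$ and $u(D^2)$ lies in $V$ and misses $u(\partial D^2)$. As $\dim u^{-1}(B)\le2\le d-1$, the restriction of $u$ to $u^{-1}(\partial B)$ has a continuous extension from $u^{-1}(B)$ to the sphere $\partial B$ \cite[Chapter VI]{HuWa41}. Replacing $u$ by these maps gives a disc in $V\setminus Y$ with the same boundary.
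\end{proof}

\bigskip

\section{\bf Ambient equivalence and the main theorems}

We first show that a qualitative property of the tangent pieces is enough for bi-Lipschitz extension.

\begin{Prop}\label{pr3.1}
Let $X,X'\subset\R^d$ be uniformly disconnected compact sets all of whose tangent pieces are PL tame. Then every bi-Lipschitz bijection $f:X\to X'$ extends.
\end{Prop}

\begin{proof}
{\it Step 1: covers with finitely many shapes.} We claim that there is a finite set $\mathcal B$ of parametrized PL balls with the following property. For every small $t$ there is a family $\mathcal U(t)$ of disjoint balls of the form $t(B+z)$, with $B\in\mathcal B$ and $z\in\Z^d$, which all meet $X$ and whose interiors cover the closed $t$-neighborhood of $X$.

Normalize each $t$-piece $P$ as $P/t-z$, with $z\in\Z^d$ chosen so that this set meets $[0,1]^d$. The limits of normalized pieces as $t\to0$ form a compact family of tangent pieces. Cover such a limit by the interiors of disjoint PL balls of diameter less than $1/2$, each interior meeting it. For some $\eta>0$, and all compact sets $Q$ close enough to the limit, these balls all meet $Q$ and their interiors cover its closed $\eta$-neighborhood. By compactness, finitely many covers and one value $\eta=1/n$, $n\in\mathbb N$, serve all normalized pieces with $t$ small. When we undo the normalization, balls belonging to different pieces are disjoint, as the pieces are more than $t$ apart. Replacing $t$ by $t/n$ and each shape $B$ by $nB$ proves the claim.

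Let $\mathcal U'(t)$ be the corresponding families for $X'$. Let $\Delta\ge1$ bound the diameters of all the shapes, and let $L$ be the constant of $f$. Fix an integer $b>L\Delta$ and put $t_j=t_0b^{-j}$, with $t_0$ small.

\medskip
{\it Step 2: two nested systems with the same tree.} For even $j\ge0$ let $\mathcal P_j$ be the partition of $X$ induced by $\mathcal U(t_j)$. For odd $j$ let it be the preimage under $f$ of the partition induced by $\mathcal U'(t_j)$. A member of $\mathcal P_{j+1}$ and its image both have diameter less than $t_j$. Hence $\mathcal P_{j+1}$ refines $\mathcal P_j$, and we may speak of children. Likewise each ball of $\mathcal U(t_{j+2})$ lies in the interior of a ball of $\mathcal U(t_j)$, and the same holds for $\mathcal U'$.

For even $j$ and $E\in\mathcal P_j$, let $B(E)\in\mathcal U(t_j)$ be the ball containing $E$. To the children $E_i$ of $E$ assign disjoint parametrized PL balls $B(E_i)\subset\Int B(E)$, such that $\Int B(E_i)$ contains the balls of the children of $E_i$. This is possible by (P1), because the balls of the grandchildren can be moved to any arrangement of small cubes. The data for this choice are $B(E)$, the balls of the grandchildren, and their grouping. Since $b$ is an integer, these data take finitely many forms up to translation and division by $t_j$. We make one choice for each form.

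On the side of $X'$, define balls $B'(E)\supset f(E)$ for $j\ge1$ in the same way, with the parities exchanged. On each side, the configuration of a ball of level $j\ge1$ and its children then has finitely many forms, up to translation and division by $t_j$.

\medskip
{\it Step 3: gluing.} Let $\beta_E,\beta'_E$ be the parametrizations of $B(E),B'(E)$, and put $\gamma_E=\beta_E'\beta_E^{-1}$. By (P1) there is a PL homeomorphism $h_E:B(E)\to B'(E)$ which equals $\gamma_E$ on $\partial B(E)$ and $\gamma_{E_i}$ on each $B(E_i)$. We make one choice for each pair of forms and each matching of the children. Then only finitely many linear parts occur among all the $h_E$. Take also a compactly supported PL homeomorphism $h$ of $\R^d$ which equals $\gamma_E$ on $B(E)$ for all $E\in\mathcal P_1$.

Define $H=h$ outside the balls of level $1$, $H=h_E$ on $B(E)\setminus\bigcup_i\Int B(E_i)$, and $H=f$ on $X$. The diameters of the balls tend to $0$ and $H(B(E))=B'(E)$, so $H$ is a homeomorphism of $\R^d$. Off $X$ it is PL with finitely many linear parts. It is therefore Lipschitz, with a fixed constant, on every segment whose interior misses $X$. If a segment meets $X$, cut it at its first and last points in $X$, and use the Lipschitz bound of $f$ between those two points. Thus $H$ is Lipschitz. By symmetry, so is $H^{-1}$.
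\end{proof}

The same gluing, without the finiteness, matches the nested cubes of a standard dust with nested cubes centered on a line. So standard dusts are tame. Note also that a standard dust with $m$ maps of ratio $r$ exists whenever $m\le\lfloor1/(2r)\rfloor^d$.

The next two theorems are proved in Section 4.

\begin{theorem}\label{th3.2}
Let $Y\subset\R^d$ be compact and totally disconnected.

(i) If $d=2$, or if $d\ne4$ and $Y$ is tame, then $Y$ is PL tame.

(ii) For $d\ge3$ and $\kappa\ge1$ there is $\epsilon=\epsilon(d,\kappa)>0$ with the following property. If $Y$ is $\kappa$-disconnected and not PL tame, then it has a compact subset of lower dimension at least $d-2+\epsilon$.
\end{theorem}

\begin{theorem}\label{th3.3}
Let $d\ge3$. There are a compact set $M\subset\R^d$ and constants $c_1,c_2>0$ such that the following holds for every small $r>0$. There are integers $q\le m_0$ with
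$$q\le c_1r^{-(d-2)},\qquad m_0\ge c_2r^{-d},$$
and similitudes $S_1,\dots,S_{m_0}$ of ratio $r$ mapping $M$ onto disjoint subsets of $M$, such that the attractor $W$ of $S_1,\dots,S_q$ is linked.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{th3}.} Suppose $\dim_*X\le d-2$, and let $f$ be a bi-Lipschitz embedding. By Lemma \ref{le2.2}, $\dim_*f(X)\le d-2$. By Theorem \ref{th3.2}(ii), all tangent pieces of $X$ and $f(X)$ are PL tame. So $f$ extends by Proposition \ref{pr3.1}.

Conversely, let a tangent piece $\lim(P_n-x_n)/t_n$ contain a set $Y$ satisfying \eqref{eq2.1} with $\alpha>d-2$. We may assume that $X$ is $\kappa$-disconnected and $\diam X\le1$. The $r^j$-pieces of $X$, $j\ge0$, form a rooted tree under inclusion. As $\dim_AX<d$, each vertex has $o(r^{-d})$ children as $r\to0$, uniformly. Take $q,m_0$ from Theorem \ref{th3.3}, and put $m=\min\{m_0,\lfloor1/(2r)\rfloor^d\}$. Fix $r<1/(4\kappa)$ so small that each vertex has at most $m$ children and
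$$q\le\min\{m,\ c(4\kappa r)^{-\alpha}\}.$$

We claim that the tree contains full $q$-ary subtrees of every finite depth, rooted at arbitrarily deep levels. Along a subsequence, choose $j_n\to\infty$ with $r^{j_n}/t_n\to a\in[r,1]$. By \eqref{eq2.1} there are points $y_{\bf v}\in Y$, indexed by the finite words on $\{1,\dots,q\}$, with
$$
|y_{{\bf v}i}-y_{\bf v}|\le \tfrac12ar^{|{\bf v}|},\qquad |y_{{\bf v}i}-y_{{\bf v}i'}|>2\kappa ar^{|{\bf v}|+1}\quad(i\ne i').
$$
Fix a depth, take $n$ large, and choose points $x_{\bf v}\in P_n$ whose rescalings approximate the $y_{\bf v}$ down to that depth. Then the $x_{{\bf v}i}$ lie in the $r^{j_n+|{\bf v}|}$-piece of $x_{\bf v}$, and in distinct children of it. This proves the claim.

Choose such a subtree of each depth $\ell$, so that they occupy disjoint ranges of levels. Label the children of each vertex by distinct numbers from $\{1,\dots,m\}$, using $1,\dots,q$ inside the chosen subtrees. Each point of $X$ thus gets an infinite word. If the words of two points agree in exactly $j$ initial letters, their distance lies between $r^{j+1}$ and $\kappa r^j$. So the labels define a bi-Lipschitz embedding $f$ of $X$ in the attractor of $S_1,\dots,S_m$. They also define one, $f'$, in a standard dust $D$ with $m$ maps of ratio $r$. Let ${\bf u}_\ell$ be the word of the root of the $\ell$-th subtree, and $S_{{\bf u}_\ell}$ the corresponding composition. Every point of $W$ is within $r^\ell\diam M$ of the set $X_\ell=S_{{\bf u}_\ell}^{-1}(f(X))$.

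Suppose both $f$ and $f'$ extend. Then some $L$-bi-Lipschitz homeomorphism $H$ of $\R^d$ sends $f(X)$ into $D$. For some $c'>0$ and all $j$, the interiors of the level $j$ cubes of $D$ cover the $c'r^j$-neighborhood of $D$. Fix $j$, and pull back the cubes of level $|{\bf u}_\ell|+j$ by $HS_{{\bf u}_\ell}$. We obtain disjoint cells of diameter at most $L\sqrt d\,r^j$, whose interiors cover the $c'r^j/L$-neighborhood of $X_\ell$. For large $\ell$ they cover $W$. As $j$ is arbitrary and $W$ is linked, this contradicts Lemma \ref{le2.6}. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th1}.} By Lemma \ref{le2.3}, $K$ is uniformly disconnected and $\dim_*K=s<d$. So for large $p$ there is a standard dust with $m^p$ maps of ratio $r^p$. It is Lipschitz equivalent to $K$, by (XX) applied to the $p$-th iterate of the system.

(i) The extension property follows from Theorem \ref{th3} if $d\ge3$, and from Theorem \ref{th3.2}(i) and Proposition \ref{pr3.1} if $d=2$. We apply it to the maps given by (XX).

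(ii) Use Theorem \ref{th3.3} with ratio $r^p$. As $d-2<s<d$, we have $q\le m^p\le m_0$ for large $p$. Let $K_p$ be the attractor of $S_1,\dots,S_{m^p}$. It is dust-like, and $K_p\simeq K$ by (XX). It contains $W$, so it is wild by Lemma \ref{le2.6}. The number
$$
w(K_p)=\inf\{\dim_AY:\ Y\subset K_p\ \hbox{is compact and linked}\}
$$
is an invariant of $\approx$. Linked sets are not PL tame, so Theorem \ref{th3.2}(ii) gives $w(K_p)>d-2$. On the other hand,
$$
w(K_p)\le\dim_AW=\frac{\log q}{p\log(1/r)}\le d-2+\frac{\log c_1}{p\log(1/r)}.
$$
Hence $w(K_p)$ takes infinitely many values. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.} The two sets are PL tame by Theorem \ref{th3.2}(i). By Lemmas \ref{le2.3} and \ref{le2.5}, so are their tangent pieces, and Proposition \ref{pr3.1} applies. The last assertion follows from (XX) and the tameness of standard dusts. \hfill$\Box$

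\bigskip

\section{\bf Engulfing, flat tori and proofs of Theorems \ref{th3.2} and \ref{th3.3}}

In this section $k=d-2$. The use of engulfing to tame Cantor sets is due to McMillan \cite{Mc64}, and case (i) of the next lemma is essentially his theorem. Case (ii) includes $d=3$ and $d=4$.

\begin{Lem}\label{le4.1}
A totally disconnected compact set $Y\subset\R^d$ is PL tame in each of the following cases:

(i) $d\ge5$ and $Y$ is tame;

(ii) $d\ge3$, $Y$ is uniformly disconnected, and $\mathcal H^k(Y)<\infty$.
\end{Lem}

\begin{proof}
In case (ii), $Y$ is purely $k$-unrectifiable. For otherwise it contains a bi-Lipschitz image of a compact set of positive measure in $\R^k$ \cite[3.2.18]{Fe69}, and such a set fails to be uniformly disconnected near a density point. By the Besicovitch--Federer theorem \cite[Theorem 18.1]{Ma95}, almost every orthogonal projection of a purely $k$-unrectifiable compact set of finite $\mathcal H^k$ measure onto a $k$-plane is $\mathcal H^k$-null. By Fubini's theorem we obtain:

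\medskip
\noindent $(*)$ {\it Almost every rigid motion carries a given countable union of affine $2$-planes off $Y$.}
\medskip

We verify Lemma \ref{le2.5}(c) in both cases. Put $\Omega=V\setminus(Y\setminus Y_1)$ and $\Omega_0=V\setminus Y$. Each is the complement in $V$ of a relatively closed set of topological dimension at most $0$. By Alexander duality, their reduced homology vanishes in degrees up to $d-2$. They are also simply connected. Indeed, a loop in either set bounds a singular disc in $V$, and an arbitrarily small change of this disc avoids $Y$. In case (ii), take the disc PL and use $(*)$. In case (i), carry $Y$ into a line and use general position. By the Hurewicz theorem, $\Omega$ and $\Omega_0$ are $(d-2)$-connected.

Next we arrange that $Y_1$ misses the $2$-skeleton of a triangulation $T$. In case (ii), use $(*)$ to choose such a triangulation of $\R^d$, with mesh less than $\frac13\dist(Y_1,\partial\Omega)$. In case (i), let $T$ triangulate $\Omega$. Since $2\le d-3$, (P3) gives a PL homeomorphism $h$ of $\Omega$ such that $h(\Omega_0)$ contains the $2$-skeleton. We replace $Y_1$ by $h(Y_1)$. This is harmless, as we only have to enclose it in a PL ball in $\Omega$.

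Let $T_0$ consist of the simplices that meet $Y_1$ and their faces. In the barycentric subdivision of $T$, let $Z$ be the full subcomplex spanned by the barycenters of the simplices of $T_0$ of dimension at least $3$. It is compact, and $\dim Z\le d-3$. Let $\varphi$ be the simplicial function equal to $0$ at the vertices of $Z$ and to $1$ at all other vertices. Each point of $Y_1$ is interior to a simplex of $T_0$ of dimension at least $3$, so $\varphi<1$ on $Y_1$.

The sets $\{\varphi\le a\}$, $0<a<1$, are regular neighborhoods of $Z$ in $\Omega$. For $a$ near $1$ they contain $Y_1$. By (P3), with $U$ the interior of a small closed cube in $\Omega$, the set $Z$ lies in the interior of a PL ball in $\Omega$. So does $\{\varphi\le a\}$ for $a$ near $0$, and hence for every $a$ by (P2).
\end{proof}

\noindent{\bf Proof of Theorem \ref{th3.2}.} (i) For $d\ge5$ this is Lemma \ref{le4.1}(i). Every totally disconnected compact set in the plane is tame, and homeomorphisms of $\R^2$ and $\R^3$ are uniform limits of PL homeomorphisms \cite{Mo77}. So for $d\le3$ we carry $Y$ into a line by a homeomorphism $h$, cover $h(Y)$ by small disjoint cubes, and pull these back by a close PL approximation of $h$.

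(ii) Let $\mathcal W$ be the family of $\kappa$-disconnected compact subsets of $B(0,\kappa)$ that cannot be covered by the interiors of finitely many disjoint PL balls of diameter less than $1$. Having such a cover is an open condition in the Hausdorff metric, so $\mathcal W$ is compact.

Let $n(P,\theta)$ be the number of $\theta$-pieces of $P$. For $P\in\mathcal W$, Lemma \ref{le4.1}(ii) gives $\mathcal H^k(P)=\infty$. As the pieces have diameter at most $\kappa\theta$, there is $\theta\le1/2$ with $n(P,\theta)\ge2\theta^{-k}$. The same inequality holds for all compact sets near $P$, since the pieces are strictly more than $\theta$ apart. By compactness we can always take $\theta\ge\theta_0$, where $\theta_0\in(0,1/2]$ depends only on $d$ and $\kappa$. Define $\epsilon$ by $\theta_0^{-\epsilon}=2$, and put $\alpha=k+\epsilon$. Then
\begin{equation}\label{eq4.1}
\hbox{each } P\in\mathcal W \hbox{ satisfies } n(P,\theta)\ge\theta^{-\alpha}\hbox{ for some }\theta\in[\theta_0,1/2].
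\end{equation}

Now let $Y$ be $\kappa$-disconnected and not PL tame. By Lemma \ref{le2.5} there are a closed nowhere dense set $F$ and $\eta>0$ such that no PL homeomorphism moving points less than $\eta$ takes $Y$ off $F$. Choose $t_0>0$ with $2(\kappa+1)t_0<\eta$, and let $U$ be the open $t_0$-neighborhood of $Y$. Its components have diameter less than $\eta$. Let $\Gamma$ be the group generated by the PL homeomorphisms supported in PL balls contained in $U$. Its elements preserve the components of $U$, so they move points less than $\eta$.

Call a compact set $Z\subset Y$ {\it stuck} if $g(Z)\cap F\ne\emptyset$ for all $g\in\Gamma$. The set $Y$ is stuck. By compactness, so is the intersection of any chain of stuck sets. Zorn's lemma gives a minimal stuck set $Z$, which is nonempty.

Let $P$ be a $t$-piece of $Z$ with $t\le t_0$, and let $y\in P$. We claim that $(P-y)/t\in\mathcal W$. If not, $P$ is covered by the interiors of disjoint PL balls of diameter less than $t$, each meeting $P$. These balls lie in $U$ and miss $Z\setminus P$. By minimality, some $g\in\Gamma$ takes $Z\setminus P$ off $F$. Shrinking inside the balls gives $g'\in\Gamma$ which fixes $Z\setminus P$ and takes $P$ off $g^{-1}(F)$. Then $gg'(Z)\cap F=\emptyset$, a contradiction.

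It follows that for $\rho\le t\le t_0$, every $t$-piece of $Z$ contains at least $(\theta_0t/\rho)^\alpha$ of the $\rho$-pieces of $Z$. This is trivial if $\rho>\theta_0t$. Otherwise, by the claim and \eqref{eq4.1}, the piece splits into at least $\theta^{-\alpha}$ pieces at scale $\theta t\ge\rho$, and we use induction on $\lfloor\log_2(t/\rho)\rfloor$. The ball $B(y,\kappa t)$ contains the $t$-piece of $y$, so $\dim_LZ\ge\alpha$. \hfill$\Box$

\medskip
We turn to the construction of linked sets. All {\it coverings} below have five sheets and are unbranched. Let $\T^k=\R^k/\Z^k$ and regard $D^2$ as a subset of $\mathbb C$. A {\it meridian} of a tube $D^2\times\T^k$, or of its core, is a circle $\partial D^2\times\{\tau\}$. A covering of $\partial D^2\times\T^k$ is {\it standard} if it is isomorphic to $(\zeta,\tau)\mapsto(\zeta^5,\tau)$.

Suppose the monodromy of the meridian is a $5$-cycle $g$. The centralizer of $g$ in the symmetric group on five letters is $\langle g\rangle$. So the covering is cyclic, and the $k$ circle factors of $\T^k$ act by powers $g^{n_1},\dots,g^{n_k}$. It becomes standard after the change of framing
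\begin{equation}\label{eq4.2}
(\zeta,\tau)\mapsto\big(\zeta e^{-2\pi i(n_1\tau_1+\dots+n_k\tau_k)},\ \tau\big).
\end{equation}

\begin{Lem}\label{le4.2}
The interior of $D^2\times\T^k$ contains $2^k$ disjoint smooth $k$-tori, with trivial normal bundles, such that:

(i) every loop in one of these tori is contractible in $D^2\times\T^k$;

(ii) the complement of the tori has a covering which is standard over $\partial D^2\times\T^k$, and in which the meridian of each torus acts as a $5$-cycle.
\end{Lem}

\begin{proof}
Let $k=1$. In $D^2\times[0,1]$ take a clasp: an arc with both ends on the bottom, hooked once through an arc with both ends on the top. We take the arcs vertical near their ends. Seen from the side, this is a two-strand braid with a full twist. So the fundamental group of the complement is free on meridians $x,y$ of the two arcs. The circle $\partial D^2\times\{0\}$ surrounds both ends of the first arc, and it represents $xyx^{-1}y^{-1}$ up to conjugacy and inversion. Define a covering by
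$$
x\mapsto(1\,2\,3\,4\,5),\qquad y\mapsto(1\,2\,4\,5\,3).
$$
Composing from right to left, the commutator goes to the $5$-cycle $(1\,5\,2\,4\,3)$.

Double the cylinder along its top and bottom. We get $D^2\times\T^1$ with two circles in it, the Bing double of the core. Each circle misses one of the two discs along which we doubled, which gives (i). Pulling the covering back by the folding map gives (ii).

For general $k$, start with the core $\{0\}\times\T^k$ and the covering $(\zeta,\tau)\mapsto(\zeta^5,\tau)$ of its complement. Perform $k$ steps. At step $i$, take disjoint tubes around the current tori, framed by \eqref{eq4.2} so that the covering is standard on their boundaries. Write each tube as $(D^2\times\T^1)\times\T^{k-1}$, where $\T^1$ is the $i$-th factor. Replace its core, and the covering inside it, by the product of the case $k=1$ with $\T^{k-1}$. This doubles the number of tori and preserves (ii). The $i$-th circle factor of a new torus is contractible in the tube, and its other factors are homotopic to those of the old core. So (i) holds after step $k$.
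\end{proof}

We use the Nash--Kuiper theorem \cite{Na54}, \cite{Ku55} in the following form. {\it A smooth embedding in $\R^d$ of a closed Riemannian manifold of dimension less than $d$, which strictly shortens all nonzero tangent vectors, is a uniform limit of $C^1$ isometric embeddings.}

\medskip
\noindent{\bf Proof of Theorem \ref{th3.3}.} {\it Step 1: the set $M$.} Lift the tori and the covering of Lemma \ref{le4.2} to $D^2\times\R^k\subset\R^d$. By (i), each torus lifts to compact copies of itself. Let $\Lambda$ be the union of one lift of each. We write $\Lambda+z$ for $\Lambda+(0,z)$, $z\in\Z^k$. These translates are disjoint and make up the full preimage. Choose closed tubular neighborhoods $M\subset\Int M^+$ of $\Lambda$ such that the sets $M^++z$ are disjoint and lie in $\Int D^2\times\R^k$. Choose $\delta>0$ with
\begin{equation}\label{eq4.3}
2\delta<\min\{\dist(\Lambda,\partial M),\ \dist(M,\partial M^+)\}.
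\end{equation}
Let $\mathcal C$ be the restriction of the lifted covering to $\partial M$. By periodicity, its restriction to every $\partial M+z$ is a copy of $\mathcal C$.

\medskip
{\it Step 2: a flat torus in each component.} Let $M_j$ be one of the $2^k$ components of $M$. For large $R$ its core is the image of a strictly short embedding of the flat torus $\R^k/R\Z^k$. By the Nash--Kuiper theorem there is a $C^1$ isometric embedding $\phi$ of this flat torus in $\Int M_j$, homotopic there to the core. Let $\Theta$ be its image.

The covering $\mathcal C$ over $\partial M_j$ is cyclic. It is given by a homomorphism $H_1(\partial M_j)\to\Z/5$ with value $1$ on the meridian. Subtract the linking number with the suitably oriented core. The difference vanishes on the meridian, so it comes from a homomorphism $\chi:H_1(M_j)\to\Z/5$. Loops in $\partial M_j$ have the same linking number with $\Theta$ as with the core. Hence $\lk(\cdot,\Theta)+\chi$ defines a cyclic covering of $M_j\setminus\Theta$ which agrees with $\mathcal C$ on $\partial M_j$. In it the meridian of $\Theta$ acts as a $5$-cycle.

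The normal plane bundle of $\Theta$ is oriented and has Euler class zero, because $\Theta$ is embedded in $\R^d$. So it has a continuous orthonormal frame $\nu(\tau)$, and the matrices $O(\tau)=(\nu(\tau),D\phi(\tau))$ are orthogonal. Let $\tilde\nu$ be a smooth uniform approximation of $\nu$, and put
$$
\psi(\zeta,\tau)=\phi(\tau)+\tilde\nu(\tau)\zeta,\qquad \zeta\in\R^2,\ \tau\in\R^k/R\Z^k.
$$
We take the approximation so close that $D\psi(0,\tau)$ is invertible and
\begin{equation}\label{eq4.4}
|D\psi(0,\tau)x-O(\tau)x|<\delta/2\qquad\forall\ x\in M^+,\ \forall\ \tau.
\end{equation}
Then $\psi$ is a $C^1$ embedding of a neighborhood of $\{\zeta=0\}$ in $\Int M_j$. Rotate both $\nu$ and $\tilde\nu$ as in \eqref{eq4.2}, which does not change $\|\tilde\nu-\nu\|$. We may thus assume also that the covering of $M_j\setminus\Theta$ is standard on the boundaries of the thin tubes defined by $\psi$. None of these choices depends on $r$.

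\medskip
{\it Step 3: the similitudes.} For small $r$ let $n=\lfloor R/r\rfloor$ and $r'=R/n$, so that $r'/r\to1$ as $r\to0$. The map $\Psi(x)=\psi(r'x)$ embeds $D^2\times(\R^k/n\Z^k)$ in $\Int M_j$. Inside this tube, replace $\Theta$ by the sets $\Psi(\Lambda+z)$, $z\in\{0,\dots,n-1\}^k$, and replace the covering by the one coming from Lemma \ref{le4.2}. Both coverings are standard on the boundary of the tube. So we obtain a covering $\mathcal D$ of $M_j\setminus\bigcup_z\Psi(\Lambda+z)$ which agrees with $\mathcal C$ on $\partial M_j$.

Define
$$
S_z(x)=\phi(r'z)+rO(r'z)x,\qquad G_z(x)=S_z^{-1}\Psi(x+z).
$$
By \eqref{eq4.4} and the uniform continuity of $D\psi$, for small $r$ we have $|G_z(x)-x|<\delta$ on $M^+$, for all $z$. By \eqref{eq4.3} and Brouwer degree, $G_z(M^+)$ contains the closed $\delta$-neighborhood of $M$. Also $G_z(\Lambda)\subset\Int M$. Therefore
$$
\Psi(\Lambda+z)\subset\Int S_z(M),\qquad S_z(M)\subset\Psi(M^++z).
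$$
In particular the sets $S_z(M)$ are disjoint and lie in $\Int M_j$.

The straight line homotopy from the identity to $G_z$ on $\partial M$ stays within $\delta$ of $\partial M$. Hence it stays in $G_z(M^+)\setminus G_z(\Lambda)$. So the maps $S_z$ and $\Psi(\cdot+z)$, restricted to $\partial M$, are homotopic in the base of $\mathcal D$. It follows that the pullback of $\mathcal D$ to $\partial M$ by $S_z$ is isomorphic to $\mathcal C$.

Do this in every $M_j$, and list all the maps as $S_1,\dots,S_q$. Then $q\le c_1r^{-k}$. The set $A=M\setminus\bigcup_{i\le q}\Int S_i(M)$ has a covering which is $\mathcal C$ on $\partial M$ and, through $S_i$, on each $S_i(\partial M)$.

\medskip
{\it Step 4: conclusion.} The sets $S_{\bf u}(A)$, where $\bf u$ runs over the finite words on $\{1,\dots,q\}$, form a locally finite cover of $M\setminus W$. They meet only along the hypersurfaces $S_{\bf u}(\partial M)$, where their coverings are isomorphic. Gluing these gives a covering of $M\setminus W$ in which a meridian of $M$ acts as a $5$-cycle. Push this meridian slightly into $\Int M$. It is contractible in $\Int M$ but not in $\Int M\setminus W$. Thus $W$ is linked.

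Finally, fix a closed cube in $\Int M$ that misses the tori $\Theta$. For small $r$ it misses $S_1(M),\dots,S_q(M)$ and contains at least $c_2r^{-d}$ disjoint translates of $rM$. These give $S_{q+1},\dots,S_{m_0}$. \hfill$\Box$

\bigskip

\section{\bf Examples}

\begin{Exa}
Let $K=\frac1n(K+\mathcal D)$ and $K'=\frac1n(K'+\mathcal D')$ be totally disconnected, where $\mathcal D,\mathcal D'\subset\{0,\dots,n-1\}^d$. If $2\le\#\mathcal D=\#\mathcal D'\le n^{d-2}$, then $K\approx K'$.
\end{Exa}

This is Theorem \ref{th1}(i) for fractal cubes. In $\R^3$ it includes the endpoint case of $n$ digits and dimension one.

The next example is a bi-Lipschitz counterpart of the result in \cite{Ve21}. The shear in its proof is the classical trick of Klee.

\begin{Exa}
Let $K,K'\subset\R^d$ be as in Theorem \ref{th1}, with the same $m$ and $r$ and with no restriction on $s$. Then $K\times\{0\}\approx K'\times\{0\}$ in $\R^{d+1}$.
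\end{Exa}

\begin{proof}
By (XX) and Proposition \ref{pr3.1}, it suffices to show that $Y\times\{0\}$ is PL tame for each totally disconnected compact $Y\subset\R^d$. Split $Y$ into clopen sets $Y_i$ lying in the interiors of cubes $Q_i$ of diameter $\epsilon$. Take a PL function $u:\R^d\to[0,\epsilon]$ with distinct constant values $a_i$ on the $Y_i$. For small $\eta$ the boxes $Q_i\times[a_i-\eta,a_i+\eta]$ are disjoint. Their preimages under $(x,y)\mapsto(x,y+u(x))$ are the required small balls.
\end{proof}

Neither the Hausdorff nor the Assouad dimension can replace $\dim_*$ in Theorem \ref{th3}.

\begin{Exa}
There are uniformly disconnected compact sets $X\subset\R^d$, with Hausdorff dimension arbitrarily close to $d$, for which $\dim_*X=0$.
\end{Exa}

\begin{proof}
Take a standard dust of ratio $r$ and dimension $s$ close to $d$. Let $X$ consist of the points whose digit is $1$ at all positions in the intervals $(i4^j,\,i4^j+j]$, for $i\ge1$ and $j\ge j_0$. These positions have upper density at most $\sigma=\sum_{j\ge j_0}j4^{-j}$. The mass distribution principle gives $\dim_HX\ge(1-\sigma)s$, and $\sigma$ is small for large $j_0$.

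For each $j$, runs of $j$ fixed digits recur with period $4^j$. Hence for each tangent piece and each $j\ge j_0$ there is $R\in(0,1]$ such that no two of its points have distance in $(Cr^jR,R)$. Here $C$ depends only on the dust. So no nonempty subset satisfies \eqref{eq2.1} with $\alpha>0$.
\end{proof}

\bigskip

\section{\bf Remarks and open questions}

In \cite{LuLa13} the equivalence comes from a near-isometry of hyperbolic graphs. An ambient equivalence has a similar meaning. If $H$ is an $L$-bi-Lipschitz homeomorphism of $\R^d$, then $(x,t)\mapsto(H(x),t)$ changes distances in the hyperbolic upper half-space by at most $2\log L$. So in Theorem \ref{th1}(i) the equivalence is induced by a near-isometry of the whole space $\mathbb H^{d+1}$. The line is excluded from our results because only monotone maps extend there.

Theorems \ref{th1} and \ref{th3} hold in $\R^4$, but we have not proved Theorem \ref{th2} there. Its proof gives the extension for PL tame self-similar sets in $\R^4$. What is missing is the passage from tame to PL tame.

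\medskip
\noindent{\bf Q1.} Is every tame dust-like self-similar set in $\R^4$ PL tame? By Theorem \ref{th3.2}(ii), a counterexample must have dimension greater than $2$.

\medskip
Theorem \ref{th1}(ii) shows that above the threshold the parameters $m,r$ do not determine the ambient class. It leaves open whether touching copies produce further classes.

\medskip
\noindent{\bf Q2.} Is every wild set $K$ as in Theorem \ref{th1} ambiently equivalent to some dust-like self-similar set? Is this true at least under the hypotheses of \cite{LuLa13}?

\bigskip

\end{document}
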